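\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2.1cm,top=2.3cm,right=2.1cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hop}{\mathcal{H}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\capm}[3]{\operatorname{cap}_{\dot{M}^{#1}_{#2,#3}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[Triebel--Lizorkin capacities and distance functions]{Comparing Triebel--Lizorkin capacities\\ by means of distance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
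We give a short proof of a theorem of Lehrb\"ack, Mohanta and V\"ah\"akangas on the comparability of relative Haj{\l}asz--Triebel--Lizorkin capacities and potential Triebel--Lizorkin capacities in metric measure spaces. Our test functions are built from distances to the sublevel sets of a maximal function, and the only nonelementary tool is the scalar Hardy--Littlewood maximal theorem. The proof includes the endpoint $q=1$ and shows at the same time that, up to constants, neither capacity depends on $q$.
\end{abstract}

\maketitle

\section{Introduction}

A capacity of fractional order is usually defined in one of two ways. One minimizes either a smoothness seminorm over test functions, or the size of a density whose potential is large on the given set. Lehrb\"ack, Mohanta and V\"ah\"akangas \cite{LMV} studied a capacity of each kind in a metric space $X$ with a doubling measure $\mu$:
\begin{itemize}
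\item the relative Haj{\l}asz--Triebel--Lizorkin capacity $\capm{\beta}{p}{q}(E,2B,\Lambda B)$, based on the fractional Haj{\l}asz gradients of \cite{KYZ};
\item the potential Triebel--Lizorkin capacity $\Cp^\beta_{p,q}(E)$, based on an operator $\Hop_\beta$ acting on sequences of functions.
\end{itemize}
The definitions are recalled in Section~\ref{s.cap}. By \cite[Theorem~1.1]{LMV}, these capacities are comparable. We give a short proof of this result, in the following stronger form.

\begin{theorem}\label{t.main}
Let $1<p<\infty$, $1\le q,\tau\le\infty$, $0<\beta<1$ and $\Lambda\ge 4$. Suppose that the doubling measure $\mu$ satisfies the reverse doubling conditions \eqref{e.rd} and \eqref{e.qrd}, the latter with $\sigma>\beta p$. If $B=B(x_0,r)$ with $0<r<\frac18\diam(X)$, and $E\subset\overline{B}$ is compact, then
\begin{equation}\label{e.main}
C^{-1}\Cp^\beta_{p,\tau}(E)\le \capm{\beta}{p}{q}(E,2B,\Lambda B)\le C\Cp^\beta_{p,\tau}(E)\,,
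\end{equation}
where $C=C(\beta,p,c_\mu,c_R,c_\sigma,\sigma)$.
\end{theorem}

The theorem of \cite{LMV} is the case $\tau=q>1$, $\Lambda\ge 41$ and $r<\frac1{80}\diam(X)$. As there, the two inequalities are obtained separately and under different hypotheses; see Theorems~\ref{t.upper} and~\ref{t.lower}.

The difficult inequality is the second one, where a test function has to be produced from a potential $\Hop_\beta f$. In \cite[Sections~5 and~6]{LMV} the potential is smoothed with partitions of unity. A mixed norm estimate and a Sobolev type inequality are proved for the smoothed operator, both by the Fefferman--Stein inequality, and the result is cut off with a Leibniz rule. We use none of these steps. Instead, in Section~\ref{s.dist} we associate to a function $G\ge0$ the \emph{distance potential}
\[
u_T(x)=\int_0^T \dist\bigl(x,\{G\le t\}\bigr)^\beta\,dt\,.
\]
An inequality between real numbers shows that $u_T$ has a fractional Haj{\l}asz gradient with $\sum_k g_k\le CG$ pointwise. Moreover, $u_T$ vanishes wherever $G$ does, so no cutoff function is needed. In Section~\ref{s.comp} we take for $G$ a localized maximal function of $\sup_n f_n$, and find that $u_T$ is, up to a constant, the required test function. The first inequality in \eqref{e.main} is proved by telescoping, as in \cite[Theorem~6.6]{LMV}, but a chain of points takes the place of the Poincar\'e inequality.

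Since the construction passes from $q=\infty$ to $q=1$, the independence of $q$ comes with it. For Euclidean capacities this independence goes back to Adams \cite{Ad} and Netrusov \cite{Ne}; see also \cite[Chapter~4]{AH}. The metric space version in \cite[Theorem~9.3]{LMV} rests on a minimax theorem and a Muckenhoupt--Wheeden inequality, and it is applied to fractional capacities in \cite{IMV}. In Section~\ref{s.indep}, which is not needed for Theorem~\ref{t.main}, we prove it directly for arbitrary sets and without reverse doubling, and we deduce the comparison with Riesz capacities. An earlier comparison of Riesz and Haj{\l}asz capacities, under a smoothness condition on the kernel, is in \cite[Section~4]{CILV}.

Several of our ingredients are known. Organizing a fractional integral by the level sets of a maximal function is the idea behind its sparse domination, see \cite[Section~5]{CM} and the references there. The distance potential can be seen as a continuous counterpart of that construction. The splitting into small and large scales goes back to Hedberg \cite{He}, and our estimate for the large scales is essentially \cite[Lemma~4.3]{CILV}. The compactness argument in Theorem~\ref{t.upper} is taken from \cite[Lemma~6.4]{LMV}. Chains of points at which a gradient is small were used by Haj{\l}asz \cite{Ha}, and weighted sums like \eqref{e.fn} occur in the Poincar\'e inequalities of \cite{GKZ,KYZ}. Apart from the maximal theorem \eqref{e.HL}, everything that we use is proved below.

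\section{Preliminaries}\label{s.prelim}

Our setting is that of \cite{LMV}. Thus $(X,d)$ is a metric space with at least two points, and $\mu$ is the completion of a Borel measure that is positive and finite on every open ball $B=B(x,r)$. We write $tB=B(x,tr)$, and $\overline B$ is the closure of $B$. If $X$ is bounded, $n_0$ denotes the integer with $\diam(X)<2^{-n_0}\le2\diam(X)$; otherwise $n_0=-\infty$. The notation $C(\ast,\dots,\ast)$ stands for a positive constant depending only on the listed quantities.

The measure is always assumed to be \emph{doubling}:
\begin{equation}\label{e.d}
\mu(2B)\le c_\mu\,\mu(B)\qquad\text{for all balls }B\subset X\,.
\end{equation}
Two further conditions are imposed only when stated. The \emph{reverse doubling condition}, with a constant $0<c_R<1$, is
\begin{equation}\label{e.rd}
\mu(B(x,r/2))\le c_R\,\mu(B(x,r))\,,\qquad x\in X\,,\quad 0<r<\diam(X)/2\,.
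\end{equation}
The \emph{quantitative reverse doubling condition}, with constants $c_\sigma,\sigma>0$, is
\begin{equation}\label{e.qrd}
\mu(B(x,r))\le c_\sigma\Bigl(\frac rR\Bigr)^\sigma\mu(B(x,R))\,,\qquad x\in X\,,\quad 0<r<R\le2\diam(X)\,.
\end{equation}

We write $\fint_A F\,d\mu=\mu(A)^{-1}\int_AF\,d\mu$. The noncentered maximal function $M^*F(x)$ is the supremum of $\fint_B|F|\,d\mu$ over all balls $B$ containing $x$. In particular, for every ball $B$,
\begin{equation}\label{e.inf}
\fint_B |F|\,d\mu\le\inf_B M^*F\,.
\end{equation}
The Hardy--Littlewood maximal theorem \cite[Theorem~3.13]{BB} states that
\begin{equation}\label{e.HL}
\|M^*F\|_{L^p(X)}\le C(c_\mu,p)\|F\|_{L^p(X)}\,,\qquad 1<p<\infty\,.
\end{equation}
For a sequence $g=(g_k)$ of measurable functions on $\Omega\subset X$, we let $\|g\|_{L^p(\Omega;l^q)}$ be the $L^p(\Omega)$-norm of the function $x\mapsto\|(g_k(x))_k\|_{l^q}$.

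\section{Triebel--Lizorkin capacities}\label{s.cap}

We recall the two capacities from \cite[Sections~3, 4 and~6]{LMV}. In this section $1<p<\infty$ and $1\le q\le\infty$.

\begin{definition}
Let $0<\beta<1$, let $\Omega\subset X$ be open, and let $u\colon\Omega\to\R$ be measurable. The set $\mathbb D^\beta_\Omega(u)$ of \emph{fractional $\beta$-Haj{\l}asz gradients} of $u$ consists of the sequences $(g_k)_{k\in\Z}$ of nonnegative measurable functions for which there is a null set $N$ such that
\[
|u(x)-u(y)|\le d(x,y)^\beta\bigl(g_k(x)+g_k(y)\bigr)
\]
whenever $k\in\Z$, $x,y\in\Omega\setminus N$ and $2^{-k-1}\le d(x,y)<2^{-k}$.
\end{definition}

\begin{definition}
Let $0<\beta<1$ and $\Lambda\ge2$, let $B$ be a ball, and let $E\subset\overline B$ be closed. A continuous function $\varphi\colon X\to\R$ is a \emph{test function} if $\varphi\ge1$ in $E$ and $\varphi=0$ in $X\setminus2B$. We set
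\[
\capm{\beta}{p}{q}(E,2B,\Lambda B)=\inf\bigl\{\|g\|_{L^p(\Lambda B;l^q)}^p : \varphi\text{ is a test function and }g\in\mathbb D^\beta_{\Lambda B}(\varphi)\bigr\}\,.
\]
\end{definition}

\begin{definition}
Let $\beta>0$. For a sequence $f=(f_n)_{n\ge n_0}$ of Borel functions $f_n\colon X\to[0,\infty]$, let
\[
\Hop_\beta f(x)=\sum_{n\ge n_0}2^{-\beta n}\int_{B(x,2^{-n})}\frac{f_n(y)}{\mu(B(y,2^{-n}))}\,d\mu(y)\,,\qquad x\in X\,.
\]
For $E\subset X$, the capacity $\Cp^\beta_{p,q}(E)$ is the infimum of $\|f\|_{L^p(X;l^q)}^p$ over all such sequences with $\Hop_\beta f\ge1$ in $E$.
\end{definition}

Both capacities are nonincreasing in $q$, because the $l^q$-norms are. If $d(x,y)<2^{-n}$, then each of the balls $B(x,2^{-n})$ and $B(y,2^{-n})$ lies in the double of the other. Hence \eqref{e.d} gives
\begin{equation}\label{e.avg}
c_\mu^{-1}\Hop_\beta f(x)\le\sum_{n\ge n_0}2^{-\beta n}\fint_{B(x,2^{-n})}f_n\,d\mu\le c_\mu\Hop_\beta f(x)\,,\qquad x\in X\,.
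\end{equation}

\section{Distance potential}\label{s.dist}

This section contains the construction of the test functions. Only the metric plays a role in it.

\begin{definition}\label{d.dist}
Let $0<\beta<1$, and let $G\colon X\to[0,\infty]$ vanish at some point. For $t>0$, $0<T\le\infty$ and $x\in X$, we set
\[
\delta_t(x)=\dist\bigl(x,\{G\le t\}\bigr)\qquad\text{and}\qquad u_T(x)=\int_0^T\delta_t(x)^\beta\,dt\,.
\]
We call $u_T$ a \emph{distance potential} of $G$.
\end{definition}

The function $\delta_t(x)$ is $1$-Lipschitz in $x$, nonincreasing in $t$, and at most $\dist(x,\{G=0\})<\infty$. Also,
\begin{equation}\label{e.zero}
\delta_t(x)=0\qquad\text{if }t\ge G(x)\,.
\end{equation}

\begin{lemma}\label{l.dist}
Let $\beta$ and $G$ be as in Definition~\ref{d.dist}, and let $0<T<\infty$.
\begin{itemize}
\item[(a)] The function $u_T$ is real-valued and continuous, and it vanishes in $\{G=0\}$.
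\item[(b)] There is $g\in\mathbb D^\beta_X(u_T)$ such that $\sum_{k\in\Z}g_k\le C(\beta)G$ in $X$.
\item[(c)] For every $x\in X$,
\[
\sum_{n\in\Z}2^{-\beta n}\inf_{B(x,2^{-n})}G\le\frac{u_\infty(x)}{1-2^{-\beta}}\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) This follows from \eqref{e.zero} and the bound $|\delta_t(x)^\beta-\delta_t(y)^\beta|\le d(x,y)^\beta$.

(b) Let $\theta(s)=\min\{s^\beta,s^{\beta-1}\}$ for $s>0$ and $\theta(0)=0$, and define
\[
g_k(x)=2\int_0^T\theta\bigl(2^k\delta_t(x)\bigr)\,dt\,,\qquad k\in\Z\,.
\]
These functions are continuous, since $\theta$ is bounded and continuous. If $a>b\ge0$ and $a-b\le2^{-k}$, then $b^\beta\ge a^{\beta-1}b$, and so
\[
a^\beta-b^\beta\le a^{\beta-1}(a-b)\le a^{\beta-1}\min\{a,2^{-k}\}=2^{-\beta k}\theta(2^ka)\,.
\]
Let $2^{-k-1}\le d(x,y)<2^{-k}$. Applying this inequality to the larger and the smaller of $\delta_t(x)$ and $\delta_t(y)$, we get
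\[
|\delta_t(x)^\beta-\delta_t(y)^\beta|\le2\,d(x,y)^\beta\bigl(\theta(2^k\delta_t(x))+\theta(2^k\delta_t(y))\bigr)\,.
\]
Integration over $0<t<T$ shows that $g=(g_k)_{k\in\Z}\in\mathbb D^\beta_X(u_T)$.

For every $a>0$, the sum $\sum_{k\in\Z}\theta(2^ka)$ consists of two geometric series, with ratios $2^{-\beta}$ and $2^{\beta-1}$ and with terms at most $1$. Hence it is at most $C(\beta)$. By \eqref{e.zero}, only the values $t<G(x)$ contribute to $g_k(x)$, and therefore $\sum_kg_k(x)\le2C(\beta)G(x)$.

(c) If $0<t<\inf_{B(x,2^{-n})}G$, then $B(x,2^{-n})$ does not meet $\{G\le t\}$, that is, $2^{-n}\le\delta_t(x)$. Thus
\[
\sum_{n\in\Z}2^{-\beta n}\inf_{B(x,2^{-n})}G\le\int_0^\infty\sum_{n\,:\,2^{-n}\le\delta_t(x)}2^{-\beta n}\,dt\le\frac1{1-2^{-\beta}}\int_0^\infty\delta_t(x)^\beta\,dt\,.\qedhere
\]
\end{proof}

\section{Comparison of the capacities}\label{s.comp}

We first bound the largest of the relative capacities by the smallest of the potential capacities.

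\begin{theorem}\label{t.upper}
Let $1<p<\infty$, $0<\beta<1$ and $\Lambda\ge2$, and suppose that \eqref{e.qrd} holds with $\sigma>\beta p$. If $B=B(x_0,r)$ is a ball and $E\subset\overline B$ is compact, then
\[
\capm{\beta}{p}{1}(E,2B,\Lambda B)\le C(\beta,p,c_\mu,c_\sigma,\sigma)\Cp^\beta_{p,\infty}(E)\,.
\]
\end{theorem}

\begin{proof}
All constants in this proof depend only on $\beta$, $p$, $c_\mu$, $c_\sigma$ and $\sigma$. We may assume that $2B\ne X$, since otherwise $\varphi=1$ is a test function and the left-hand side is zero. Let $f$ be such that $\Hop_\beta f\ge1$ in $E$ and $F=\sup_nf_n\in L^p(X)$. Define
\[
\lambda=\mu(B)^{-1/p}\|F\|_{L^p(X)}\qquad\text{and}\qquad G=(M^*F+\lambda)\mathbf 1_{2B}\,.
\]
By \eqref{e.HL} and \eqref{e.d}, we have $\|G\|_{L^p(X)}\le C\|F\|_{L^p(X)}$. Let $u_T$ be the distance potentials of $G$.

Fix $x\in E$, write $B_n=B(x,2^{-n})$, and choose $m\in\Z$ with $2^{-m}\le r<2^{-m+1}$. If $n\ge m$, then $B_n\subset2B$, and \eqref{e.inf} gives
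\begin{equation}\label{e.small}
\fint_{B_n}F\,d\mu+\lambda\le\inf_{B_n}G\,.
\end{equation}
If $n_0\le n<m$, then $\mu(B)\le c_\mu\,\mu(B(x,r))\le C2^{\sigma(n-m)}\mu(B_n)$ by \eqref{e.d} and \eqref{e.qrd}. H\"older's inequality yields
\[
\fint_{B_n}F\,d\mu\le\mu(B_n)^{-1/p}\|F\|_{L^p(X)}\le C2^{\sigma(n-m)/p}\lambda\,.
\]
Since $\sigma/p>\beta$, we can sum these estimates and then use \eqref{e.small} with $n=m$ to get
\begin{equation}\label{e.large}
\sum_{n_0\le n<m}2^{-\beta n}\fint_{B_n}F\,d\mu\le C2^{-\beta m}\lambda\le C2^{-\beta m}\inf_{B_m}G\,.
\end{equation}
From \eqref{e.avg}, \eqref{e.small}, \eqref{e.large} and Lemma~\ref{l.dist}\,(c) we conclude that
\[
1\le\Hop_\beta f(x)\le C\sum_{n\ge m}2^{-\beta n}\inf_{B_n}G\le C_0\,u_\infty(x)\,.
\]

Consequently the open sets $\{2C_0u_T>1\}$, $0<T<\infty$, cover $E$. They increase with $T$, so by compactness one of them contains $E$. For this $T$, the function $\varphi=2C_0u_T$ is a test function by Lemma~\ref{l.dist}\,(a), and part (b) of the lemma gives
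\[
\capm{\beta}{p}{1}(E,2B,\Lambda B)\le C\|G\|_{L^p(X)}^p\le C\|F\|_{L^p(X)}^p=C\|f\|_{L^p(X;l^\infty)}^p\,.
\]
It remains to take the infimum over $f$.
\end{proof}

In the opposite direction, reverse doubling is needed for a single annulus.

\begin{theorem}\label{t.lower}
Let $1<p<\infty$, $1\le q\le\infty$, $0<\beta<1$ and $\Lambda\ge4$, and suppose that \eqref{e.rd} holds. If $B=B(x_0,r)$ with $0<r<\frac18\diam(X)$, and $E\subset\overline B$ is closed, then
\[
\Cp^\beta_{p,q}(E)\le C(\beta,p,c_\mu,c_R)\capm{\beta}{p}{q}(E,2B,\Lambda B)\,.
\]
\end{theorem}

\begin{proof}
Let $\varphi$ be a test function and let $g\in\mathbb D^\beta_{\Lambda B}(\varphi)$, with null set $N$. After enlarging $N$ we may take the functions $g_k$ to be Borel, and we extend them by zero to $X$. Define
\begin{equation}\label{e.fn}
f_n=\sum_{j\ge-2}2^{-\beta j}g_{n+j}\,,\qquad n\ge n_0\,.
\end{equation}
By the triangle inequality in $l^q$, we have $\|f\|_{L^p(X;l^q)}\le C(\beta)\|g\|_{L^p(\Lambda B;l^q)}$. Hence it suffices to show that $C(c_\mu,c_R)\Hop_\beta f\ge1$ in $E$.

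Fix $x\in E$, write $B_n=B(x,2^{-n})$, and choose $m\in\Z$ with $5r\le2^{-m}<10r$. Then $m\ge n_0$. Let
\[
A_m=4B\setminus2B\qquad\text{and}\qquad A_n=4B\cap B_n\quad\text{for }n>m\,.
\]
We have $4B\subset B_m\subset16B$, and $\mu(A_m)\ge(1-c_R)\mu(4B)$ by \eqref{e.rd}. For $n>m$ we have $B_{n+1}\subset A_n$. Thus $A_n\subset B_n\cap\Lambda B$ and $\mu(B_n)\le C(c_\mu,c_R)\mu(A_n)$ for all $n\ge m$. We can therefore pick points $y_n\in A_n\setminus N$ with
\begin{equation}\label{e.pick}
f_n(y_n)\le\fint_{A_n}f_n\,d\mu\le C(c_\mu,c_R)\fint_{B_n}f_n\,d\mu\,,\qquad n\ge m\,.
\end{equation}

Both $y_n$ and $y_{n+1}$ lie in $B_n$. So either they coincide, or $2^{-k-1}\le d(y_n,y_{n+1})<2^{-k}$ for some $k\ge n-1$. In the latter case \eqref{e.fn} shows that $2^{-\beta k}g_k\le2^{-\beta l}f_l$ for $l=n$ and $l=n+1$. In either case
\[
|\varphi(y_n)-\varphi(y_{n+1})|\le2^{-\beta n}f_n(y_n)+2^{-\beta(n+1)}f_{n+1}(y_{n+1})\,.
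\]
Now $\varphi(y_m)=0$, and $\varphi(y_n)\to\varphi(x)\ge1$ by continuity. Summing over $n$ and using \eqref{e.pick} and \eqref{e.avg}, we obtain
\[
1\le2\sum_{n\ge m}2^{-\beta n}f_n(y_n)\le C(c_\mu,c_R)\Hop_\beta f(x)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $C_1$ and $C_2$ be the constants in Theorems~\ref{t.upper} and~\ref{t.lower}, respectively. By these theorems and the monotonicity in $q$,
\begin{align*}
\Cp^\beta_{p,\infty}(E)\le\Cp^\beta_{p,q}(E)&\le C_2\capm{\beta}{p}{q}(E,2B,\Lambda B)\\
&\le C_2\capm{\beta}{p}{1}(E,2B,\Lambda B)\le C_1C_2\Cp^\beta_{p,\infty}(E)
\end{align*}
for every $1\le q\le\infty$. Hence all the capacities in \eqref{e.main} are comparable to $\Cp^\beta_{p,\infty}(E)$.
\end{proof}

\section{$q$-independence and Riesz capacity}\label{s.indep}

The proof of Theorem~\ref{t.main} is now complete. The infima of the maximal function over balls also give a direct proof of \cite[Theorem~9.3]{LMV}, in which neither compactness nor reverse doubling is needed.

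\begin{theorem}\label{t.indep}
Let $1<p<\infty$, $1\le q\le\infty$ and $\beta>0$. Then, for every set $E\subset X$,
\[
\Cp^\beta_{p,\infty}(E)\le\Cp^\beta_{p,q}(E)\le C(\beta,p,c_\mu)\Cp^\beta_{p,\infty}(E)\,.
\]
\end{theorem}

\begin{proof}
By monotonicity, only the second inequality for $q=1$ needs a proof. Let $\Hop_\beta f\ge1$ in $E$, with $F=\sup_nf_n\in L^p(X)$. Put $a_n(x)=\inf_{B(x,2^{-n})}M^*F$ for $n\ge n_0$, and $a_n=0$ for $n<n_0$. These functions are finite, upper semicontinuous and nondecreasing in $n$, and $a_n\le M^*F$.

Moreover, $a_n(x)\to0$ as $n\to-\infty$. This is trivial for bounded $X$, and otherwise it holds because $M^*F\in L^p(X)$ and $\mu(X)=\infty$. To see that $\mu(X)=\infty$, note that for the arbitrarily large numbers $\rho=d(x,z)$, $z\in X$, we have
\[
\mu(B(x,\rho))\le c_\mu^2\,\mu(B(z,\rho/2))\le c_\mu^2\,\mu(X\setminus B(x,\rho/2))\,.
\]

Define $h_n=a_n-a_{n-3}$ for $n\ge n_0$. Then $\sum_nh_n\le3M^*F$, so $\|h\|_{L^p(X;l^1)}\le C(c_\mu,p)\|f\|_{L^p(X;l^\infty)}$. If $y\in B(x,2^{-n})$, then inclusions of balls give $a_n(y)\ge a_{n-1}(x)$ and $a_{n-3}(y)\le a_{n-2}(x)$. Hence $h_n\ge a_{n-1}(x)-a_{n-2}(x)$ in $B(x,2^{-n})$. We use \eqref{e.avg} and \eqref{e.inf}, write $a_n=\sum_{j\le n}(a_j-a_{j-1})$, and change the order of summation:
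\[
c_\mu^{-1}\Hop_\beta f(x)\le\sum_{n\ge n_0}2^{-\beta n}a_n(x)=\sum_{j\ge n_0}\frac{2^{-\beta j}\bigl(a_j(x)-a_{j-1}(x)\bigr)}{1-2^{-\beta}}\le\frac{2^\beta c_\mu}{1-2^{-\beta}}\Hop_\beta h(x)\,.
\]
Thus $\Hop_\beta\bigl(C(\beta,c_\mu)h\bigr)\ge1$ in $E$, and the claim follows.
\end{proof}

The \emph{Riesz capacity} $R_{\beta,p}(E)$ is the infimum of $\|F\|_{L^p(X)}^p$ over the Borel functions $F\ge0$ such that
\[
I_\beta F(x)=\int_{X\setminus\{x\}}\frac{d(x,y)^\beta}{\mu(B(x,d(x,y)))}F(y)\,d\mu(y)\ge1\qquad\text{for all }x\in E\,.
\]
The case $q=\infty$ of the next result is \cite[Theorem~10.4]{LMV}, whose short argument we include.

\begin{corollary}
Let $1<p<\infty$, $1\le q\le\infty$ and $\beta>0$, and suppose that \eqref{e.qrd} holds with $\sigma>\beta$. Then $R_{\beta,p}(E)$ and $\Cp^\beta_{p,q}(E)$ are comparable for all sets $E\subset X$, with constants depending only on $\beta$, $p$, $c_\mu$, $c_\sigma$ and $\sigma$.
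\end{corollary}

\begin{proof}
By Theorem~\ref{t.indep} we may assume that $q=\infty$, and then it suffices to consider constant sequences $f_n=F$. For these, the middle term in \eqref{e.avg} equals $\int_XK(x,y)F(y)\,d\mu(y)$, where
\[
K(x,y)=\sum_{n\ge n_0\,:\,2^{-n}>d(x,y)}\frac{2^{-\beta n}}{\mu(B(x,2^{-n}))}\,.
\]
Let $\rho=d(x,y)>0$ and $\kappa=\rho^\beta/\mu(B(x,\rho))$. The term with $\rho<2^{-n}\le2\rho$ is at least $c_\mu^{-1}\kappa$, and by \eqref{e.qrd} the $n$th term is at most $c_\sigma(2^n\rho)^{\sigma-\beta}\kappa$. Hence $K(x,y)$ is comparable to $\kappa$. Since \eqref{e.qrd} also implies that $\mu(\{x\})=0$, the potentials $\Hop_\beta f$ and $I_\beta F$ are pointwise comparable.
\end{proof}

\end{document}
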